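\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem*{bigtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of classicality for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bijakowski's theorem that overconvergent Hilbert
eigenforms of small slope are classical, for any ramification at $p$. The form
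is extended by zero and the Hecke operator is iterated. The iterates converge
uniformly, and their limit is analytic because it does not depend on where the
form was cut off.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An overconvergent $U_p$-eigenform of weight $k$ and slope less than $k-1$ on the
modular curve is classical. Coleman \cite{Co} obtained this by computing
$p$-adic cohomology. A second proof, due to Buzzard \cite{Bu} and Kassaei
\cite{Ka}, continues the form analytically in two stages. The eigenvalue
equation first carries it across the supersingular locus. On the remaining
region, $U_p$ is split into a good and a bad part, and the form is recovered as
the sum of a series.

For Hilbert modular forms, the cohomological approach was developed by Johansson
\cite{Jo} and Tian--Xiao \cite{TX}, and analytic continuation by Sasaki
\cite{Sa}, Tian \cite{Ti} and Pilloni--Stroh \cite{PS}. In higher dimension the
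number of bad subgroups varies from point to point. Bijakowski, Pilloni and
Stroh \cite{BPS} therefore stratify the variety for each iterate of $U_p$, split
the iterate on each stratum, and glue the resulting series modulo powers of $p$.
Bijakowski \cite{Bi1} proved the theorem below in this way. Boxer and Pilloni
\cite{BP1,BP2} have since treated much more general Shimura varieties, with a
better bound for cusp forms. Their general proof uses the Hodge--Tate period
map, cohomology with support and the spectral theory of compact operators.

Let $F$ be a totally real field of degree $d\geq 2$, write
$pO_F=\prod_{i=1}^g\pi_i^{e_i}$, and let $f_i$ be the residue degree of $\pi_i$.
Let $\Sigma=\mathrm{Hom}(F,\overline{\mathbb{Q}}_p)$, and let $\Sigma_i$ consist
of the embeddings inducing $\pi_i$. We normalize $v(p)=1$ and $|\cdot|=p^{-v}$.

\begin{bigtheo}[Bijakowski]
Let $f$ be an overconvergent Hilbert modular form of Iwahori level at $p$ and
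weight $\kappa=(k_\sigma)\in\mathbb{Z}^\Sigma$. If $U_{\pi_i}f=a_if$ and
\[
e_i\,(v(a_i)+f_i)<\min_{\sigma\in\Sigma_i}k_\sigma
\]
for every $i$, then $f$ is classical.
\end{bigtheo}

We prove it without stratifying the variety or splitting the Hecke
correspondence. Suppose for the moment that $g=1$, and put
$T=a_1^{-1}U_{\pi_1}$. The form is given on a set $\{\delta<\eps\}$, where
$\delta$ is a continuous function on the Berkovich space. Let $h_t$ be the
discontinuous section equal to $f$ where $\delta<t$ and to $0$ elsewhere. The
slope condition makes $T^nh_t$ converge to a limit independent of $t$, uniformly
in the point and in $t\in[\eps/2,\eps]$. A point $x$ has finitely many images
under the $n$-th iterate of the correspondence, so we can choose $t$ such that
none of them lies on the cut $\{\delta=t\}$. Then $T^nh_t$ is analytic near $x$.
Hence the limit can be approximated near every point by analytic sections, and
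this forces it to be analytic.

No preliminary continuation is needed. Ramification is handled by a few lines on
conormal modules (Lemma \ref{drop}), which replace the Dieudonné module
computation of \cite{Bi1}. We also do without the modified integral model and
the toroidal compactifications constructed there. Beyond the foundations of
analytic geometry, we quote three things: the basic properties of Fargues'
degree, Bartenwerfer's theorem on smooth affinoids, and the geometry of the
Hilbert scheme of level prime to $p$ with its minimal compactification. The
first two also underlie \cite{BPS} and \cite{Bi1}.

Several ingredients are borrowed. The sections $T^nh_t$ are a form of Kassaei's
partial sums, and Lemma \ref{approx} is a variant of his gluing lemma, with
essentially his proof. The monotonicity of the degree, its use to bound norms,
and the compactness argument of Proposition \ref{sum} follow Pilloni \cite{Pi1}
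and Bijakowski \cite{Bi1,Bi2}. Thresholds are already varied in \cite{BPS}, to
make the strata overlap. Pilloni \cite{Pi2} continues cohomology classes on the
Siegel threefold by neglecting part of an iterated correspondence modulo powers
of $p$, and Proposition \ref{contract} is a pointwise analogue of the slope
bounds of \cite{BP1,BP2}. What we add is the use of discontinuous sections with
a movable cut, and the short proof of Lemma \ref{drop}.

Section \ref{variety} fixes the spaces, forms and norms. Section \ref{hecke}
proves the estimate on Hecke operators, and Section \ref{classicality} deduces
the theorem. Section \ref{koecher} proves the Koecher principle used in the last
step.

\section{The Hilbert variety and Hilbert forms}\label{variety}

\subsection{The moduli space}

Let $K/\mathbb{Q}_p$ be a finite extension containing all conjugates of $F$,
over which our forms and eigenvalues are defined. Let $N\geq3$ be prime to $p$.
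Let $\mathfrak{c}$ run over a set of representatives, prime to $p$, of the
narrow class group of $F$.

\begin{defi}
Put $X=\coprod X_{\mathfrak{c}}$, where $X_{\mathfrak{c}}$ classifies over $O_K$
the following data: an abelian scheme $A$ of dimension $d$ with an action of
$O_F$, a $\mathfrak{c}$-polarization $A\otimes\mathfrak{c}\simeq A^t$, a
$\mu_N$-level structure, and $H=\bigoplus H_i$ with $H_i\subset A[\pi_i]$ finite
flat, $O_F$-stable and of order $p^{f_i}$.
\end{defi}

We may assume that $N$ is divisible by a prime $\ell\geq5$ which is unramified
in $F$ and prime to the ideals $\mathfrak{c}$. Indeed, adding level at a large
prime $\ell$ gives a finite étale cover, and pullback commutes with the
$U_{\pi_i}$. If the pullback of $f$ is classical, taking the trace shows that
$f$ is classical. With this assumption $X$ is a scheme, and $X_K$ is smooth of
dimension $d$.

Let $\cX\subset X_K^{\mathrm{an}}$ be the generic fibre of the $p$-adic
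completion of $X$, that is, the locus of good reduction. We regard it as a
Berkovich space. It is compact and Hausdorff, and coherent sheaves have the same
sections on it as on the associated rigid space \cite[\S1.6]{Be}. Affinoid will
mean strictly affinoid. A \emph{geometric point} of $\cX$ is a point with values
in a complete algebraically closed extension $C$ of $K$. It gives a pair $(A,H)$
over $O_C$. Finite subgroups of $A(C)$ are identified with their schematic
closures in $A$.

The conormal module of a finite flat commutative group scheme $G$ over $O_C$ has
the form $\omega_G=\bigoplus_r O_C/b_r$, and one sets $\deg G=\sum_r v(b_r)$. We
use two properties, from \cite[\S3]{Fa}.
\begin{itemize}
\item[(D1)] The degree is additive in short exact sequences.
\item[(D2)] If $u:G\to G'$ is an isomorphism on generic fibres, then
$\deg G\leq\deg G'$, with equality only if $u$ is an isomorphism.
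\end{itemize}
For $G\subset A$, the degree is the valuation of the determinant of
$\omega_{A/G}\to\omega_A$. Choose $\varpi_i\in O_F$ which is a uniformizer at
$\pi_i$ and a unit at the other $\pi_j$. Then
$\deg A[\pi_i]=v(N_{F/\mathbb{Q}}\varpi_i)=f_i$, and
\[
\delta_i=f_i-\deg H_i=\deg(A[\pi_i]/H_i)
\]
is a continuous function $\cX\to[0,f_i]$. The ordinary-multiplicative locus is
the set where all the $\delta_i$ vanish.

\subsection{Hilbert modular forms}

Over $X_K$ the action of $O_F$ splits $\omega_A$ into line bundles
$\omega_\sigma$, $\sigma\in\Sigma$. Put
\[
\omega^\kappa=\bigotimes_{\sigma}\omega_\sigma^{k_\sigma},
\qquad k_i=\min_{\sigma\in\Sigma_i}k_\sigma .
\]

\begin{defi}
An \emph{overconvergent form} of weight $\kappa$ is a germ of analytic sections
of $\omega^\kappa$ on the strict neighbourhoods of the ordinary-multiplicative
locus in $\cX$. It is \emph{classical} if it comes from
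$H^0(X_K,\omega^\kappa)$.
\end{defi}

The compact domains $\{\max_i\delta_i\leq\eps\}$, for rational $\eps>0$, are
cofinal among these neighbourhoods.

\subsection{Norms}

The integral structure of $\omega_A$ gives continuous norms on its exterior
powers over $\cX$. Number the embeddings $\sigma_1,\dots,\sigma_d$, take local
generators $w_j$ of $\omega_{\sigma_j}$, and set
\[
|w_j|=\frac{|w_1\wedge\dots\wedge w_j|}{|w_1\wedge\dots\wedge w_{j-1}|}.
\]
At each point, this is the distance in $\omega_A$ from $w_j$ to the span of
$w_1,\dots,w_{j-1}$. We obtain continuous norms on the $\omega_\sigma$, hence on
$\omega^\kappa$.

\begin{lemm}\label{isog}
At a geometric point, let $L\subset A[\pi_i]$ be $O_F$-stable. Pullback by
$\varphi_L:A\to A/L$ has norm at most $p^{-k_i\deg L}$ on $\omega^\kappa$.
\end{lemm}

\begin{proof}
Pullback maps the lattice $\omega_{A/L}$ into $\omega_A$ and respects the lines
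$\omega_\sigma$. Its norm on $\omega_\sigma$ is therefore $p^{-\lambda_\sigma}$
with $\lambda_\sigma\geq0$, and taking determinants gives
$\sum\lambda_\sigma=\deg L$. Multiplication by $\varpi_i$ factors through
$\varphi_L$, so $\lambda_\sigma\leq v(\sigma(\varpi_i))=0$ for
$\sigma\notin\Sigma_i$. Hence $\sum k_\sigma\lambda_\sigma\geq k_i\deg L$.
\end{proof}

\begin{defi}
A \emph{pointwise section} on an open set $\cW\subset\cX$ is any family of
elements $s(x)\in\omega^\kappa\otimes\cH(x)$, $x\in\cW$, where $\cH(x)$ is the
completed residue field. We put $\|s\|=\sup_{x\in\cW}|s(x)|$.
\end{defi}

No continuity is required. The bounded pointwise sections form a Banach space.
Since $\cX$ is reduced, an analytic section is determined by its values, and
being analytic is a local property of a pointwise section.

We recall Bartenwerfer's theorem \cite{Ba}: \emph{if $Z$ is a smooth rigid
affinoid over $K$ and $\cO^\circ$ is the sheaf of functions bounded by $1$, then
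$H^1(Z,\cO^\circ)$ is killed by $p^b$ for some $b\geq0$.}

\begin{lemm}\label{approx}
Let $s$ be a pointwise section on $\cW$. Suppose that for every $x\in\cW$ and
$\eta>0$ there is an analytic section $h$ on some neighbourhood of $x$ with
$|s-h|\leq\eta$ on that neighbourhood. Then $s$ is analytic.
\end{lemm}

\begin{proof}
It suffices to treat an affinoid domain $Z\subset\cW$ on which $\omega^\kappa$
is trivial. The norm of a generator is bounded above and below on $Z$, so we may
view $s$ as a function. Given $n$, compactness provides a finite affinoid
covering $(Z_j)$ of $Z$ and $h_j\in\cO(Z_j)$ with $|s-h_j|\leq p^{-n}$ on $Z_j$.
The differences $h_j-h_l$ form a cocycle in $p^n\cO^\circ$. The \v{C}ech $H^1$
of a covering injects into $H^1$, so $h_j-h_l=u_j-u_l$ with
$u_j\in p^{n-b}\cO^\circ(Z_j)$. The $h_j-u_j$ glue to an element of $\cO(Z)$
within $p^{b-n}$ of $s$. Now $b$ is independent of $n$, and $\cO(Z)$ is complete
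for the supremum norm. Thus $s\in\cO(Z)$.
\end{proof}

\section{Hecke operators}\label{hecke}

\subsection{Definition}

Let $\mathcal{C}_i$ classify a point $x$ of $\cX$ together with an $O_F$-stable
complement $L$ of $H_i$ in the generic fibre of $A[\pi_i]$. Forgetting $L$ is a
finite étale map $p_1:\mathcal{C}_i\to\cX$. A second map $p_2$ sends $(x,L)$ to
the point $x/L$ given by $A/L$, the image of $H$ in the generic fibre, and the
induced level structure and polarization. The polarization is rescaled by a
fixed totally positive element carrying $\mathfrak{c}\pi_i$ to its chosen
representative.

Write $U_{\pi_i}(x)$ for the finite set $p_2(p_1^{-1}(x))$, and call an open set
$\cW$ \emph{stable} if $U_{\pi_i}(\cW)\subset\cW$. On a stable set the Hecke
operator is $p^{-f_i}\mathrm{Tr}_{p_1}\circ\varphi_L^*\circ p_2^*$. This makes
sense for pointwise sections too, using the trace from
$\prod_{z\in p_1^{-1}(x)}\cH(z)$ to $\cH(x)$. At geometric points,
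\begin{equation}\label{formula}
(U_{\pi_i}s)(x)=p^{-f_i}\sum_L\varphi_L^*\,s(x/L).
\end{equation}

As in \cite{Bi1}, forms are taken invariant under multiplication of the
polarization by totally positive units (but see Remark \ref{units}). The
operators $U_{\pi_i}$ preserve invariant pointwise sections. They commute on
them, because the sums defining $U_{\pi_i}U_{\pi_j}$ and $U_{\pi_j}U_{\pi_i}$
run over the same isogenies.

\subsection{Properties}

We fix $i$, and write $\pi,e,k,\delta,U$ for
$\pi_i,e_i,k_i,\delta_i,U_{\pi_i}$ until \S\ref{end}.

\begin{lemm}\label{local}
Let $s$ be a pointwise section on a stable open set $\cW$, and let $x\in\cW$. If
$s$ is analytic near each point of $U^n(x)$, then $U^ns$ is analytic near $x$.
\end{lemm}

\begin{proof}
If $s$ is analytic on an open set $\Omega\subset\cW$, then $Us$ is analytic on
$\{y\in\cW:U(y)\subset\Omega\}$. This set is open because $p_1$ is a closed map.
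Now use induction on $n$.
\end{proof}

\begin{lemm}\label{mono}
We have $\delta(x/L)=\deg L\leq\delta(x)$, and $\delta_j(x/L)=\delta_j(x)$ for
$j\neq i$.
\end{lemm}

\begin{proof}
The $i$-th subgroup of $x/L$ is $A[\pi]/L$, of degree $f_i-\deg L$. The
inequality is (D2) applied to $L\to A[\pi]/H_i$. For $j\neq i$, the isogeny
$\varphi_L$ is an isomorphism on $\pi_j$-torsion.
\end{proof}

A \emph{chain} of length $n$ is a sequence of geometric points $x_0,\dots,x_n$,
each obtained from the preceding one by dividing by a chosen complement. Chains
of length $n$ are the geometric points of an $n$-fold fibre product of
$\mathcal{C}_i$. This space is finite over $\cX$, hence compact. By Lemma
\ref{mono}, $\delta$ is non-increasing along a chain.

\begin{lemm}\label{drop}
If a chain of length $e+1$ satisfies $0<\delta(x_1)<1/e$, then
$\delta(x_{e+1})<\delta(x_1)$.
\end{lemm}

\begin{proof}
Suppose instead that $\delta(x_1)=\dots=\delta(x_{e+1})=t$. Let $L_j\subset A$
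be the kernel of the composite of the first $j$ isogenies, so that
$\deg L_j=jt$. The $O_F$-submodule $L_j(C)$ of
$A[\pi^\infty](C)\simeq(F_\pi/O_{F_\pi})^2$ meets $H_i(C)$ trivially. It is
therefore cyclic, isomorphic to $O_F/\pi^j$. Hence multiplication by $p$ on
$G=L_{e+1}$ factors as
\[
G\longrightarrow G/L_e\overset{u}{\longrightarrow}L_1\hookrightarrow G,
\]
where $u$ is an isomorphism on generic fibres. Its source and target both have
degree $t$, so $u$ is an isomorphism by (D2). Thus $L_e$ is the scheme-theoretic
kernel of $p$ on $G$, and $\omega_{L_e}=\omega_G/p\omega_G$. Writing
$\omega_G=\bigoplus_r O_C/b_r$, we get
\[
\sum_r\min(1,v(b_r))=et,\qquad \sum_r v(b_r)=(e+1)t .
\]
Since $et<1$, the first equation forces $v(b_r)<1$ for all $r$. The two sums are
then equal, so $t=0$, a contradiction.
\end{proof}

\begin{prop}\label{sum}
Let $\eps>0$ and $0<c<1/e$. There is a constant $m$ such that every chain
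$x_0,\dots,x_n$ with $\delta(x_n)\geq\eps$ satisfies
\[
\delta(x_1)+\dots+\delta(x_n)\geq c\,(n-m).
\]
\end{prop}

\begin{proof}
By Lemma \ref{drop} and compactness, there is $\eta>0$ such that
$\delta(y_1)-\delta(y_{e+1})\geq\eta$ for all chains $y_0,\dots,y_{e+1}$ with
$\eps\leq\delta(y_1)\leq c$. In the given chain, the indices $j\geq1$ with
$\delta(x_j)\leq c$ form a final segment. Along it, $\delta$ stays in $[\eps,c]$
and drops by at least $\eta$ every $e$ steps. The segment therefore has at most
$m=e(1+c/\eta)$ elements. All other terms of the sum exceed $c$.
\end{proof}

\subsection{Norms}

Let $a_i\in K^\times$ and $T=T_i=a_i^{-1}U$. Formula \eqref{formula} and Lemmas
\ref{isog} and \ref{mono} give
\begin{equation}\label{bound}
|(T^ns)(x_0)|\leq\max_{x_1,\dots,x_n}\
p^{\,n(v(a_i)+f_i)-k(\delta(x_1)+\dots+\delta(x_n))}\,|s(x_n)|,
\end{equation}
where the maximum is over chains starting at $x_0$. In particular, $T$ is a
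bounded operator on the bounded pointwise sections over any stable open set.

\begin{prop}\label{contract}
Assume $k>0$ and $e(v(a_i)+f_i)<k$. For every $\eps>0$ there is a sequence
$\gamma_n(\eps)\to0$ such that
\[
\|T^ns\|\leq\gamma_n(\eps)\,\|s\|
\]
for every bounded pointwise section $s$, on a stable open set, which vanishes
wherever $\delta<\eps$.
\end{prop}

\begin{proof}
Choose $0<c<1/e$ with $v(a_i)+f_i<kc$. Only chains with $\delta(x_n)\geq\eps$
contribute to \eqref{bound}. By Proposition \ref{sum} we can take
$\gamma_n(\eps)=p^{\,kcm+n(v(a_i)+f_i-kc)}$.
\end{proof}

\section{Classicality of overconvergent forms}\label{classicality}

\begin{theo}\label{main}
Let $f$ be an overconvergent form of weight $\kappa\in\mathbb{Z}^\Sigma$ with
$U_{\pi_i}f=a_if$ and $e_i(v(a_i)+f_i)<k_i$ for $1\leq i\leq g$. Then $f$ is
classical.
\end{theo}

The hypothesis implies $a_i\neq0$. We shall remove the conditions
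$\delta_i<\eps$ one at a time.

In the next two subsections, $i$ is fixed and the assumptions of Proposition
\ref{contract} hold. Let $\cW$ be a stable open set and let $\eps>0$. The set
$\cV=\cW\cap\{\delta<\eps\}$ is stable by Lemma \ref{mono}. Let $h$ be a bounded
analytic section on $\cV$ with $Th=h$. For $0<t\leq\eps$, define a pointwise
section on $\cW$ by
\[
h_t(x)=\begin{cases}h(x)&\text{if }\delta(x)<t,\\
0&\text{if }\delta(x)\geq t.\end{cases}
\]

\subsection{Bounded continuation}

\begin{prop}\label{exist}
The limit $s=\lim_n T^nh_\eps$ exists. It is the only bounded pointwise section
on $\cW$ with $Ts=s$ and $s|_{\cV}=h$.
\end{prop}

\begin{proof}
The section $Th_\eps-h_\eps$ is bounded and vanishes on $\cV$. By Proposition
\ref{contract}, $T^{n+1}h_\eps-T^nh_\eps$ tends to $0$, so the limit exists. It
is fixed by $T$, and each $T^nh_\eps$ equals $h$ on $\cV$. If $s'$ is another
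solution, then $s-s'=T^n(s-s')\to0$.
\end{proof}

\subsection{Moving the cut}

\begin{prop}\label{analytic}
The section $s$ is analytic on $\cW$.
\end{prop}

\begin{proof}
For $t\in[\eps/2,\eps]$, the section $s-h_t$ vanishes where $\delta<\eps/2$ and
has norm at most $\|s\|$. Hence
\[
\|s-T^nh_t\|=\|T^n(s-h_t)\|\leq\gamma_n(\eps/2)\,\|s\| .
\]
Let $x\in\cW$ and $\eta>0$. First choose $n$ so that the right-hand side is at
most $\eta$. Then choose $t\in[\eps/2,\eps]$ outside the finite set
$\delta(U^n(x))$. The section $h_t$ is analytic on the open set
$\cW\cap\{\delta\neq t\}$, which contains $U^n(x)$. By Lemma \ref{local},
$T^nh_t$ is analytic near $x$, and it is within $\eta$ of $s$. Lemma
\ref{approx} now applies.
\end{proof}

\subsection{End of the proof}\label{end}

For $0\leq i\leq g$ put
\[
\cW_i=\{x\in\cX:\ \delta_j(x)<\eps\text{ for all }j>i\}.
\]
These open sets are stable under every $U_{\pi_j}$, and $\cW_g=\cX$. Take $\eps$
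so small that, on $\cW_0$, the form $f$ is defined, bounded and fixed by every
$T_j$.

Suppose first that $k_i\leq0$ for some $i$. Then $v(a_i)+f_i<0$, and after
shrinking $\eps$ we have $v(a_i)+f_i-k_i\eps<0$. By \eqref{bound}, $T_i$ has
norm less than $1$ on $\cW_0$, so $f=0$. We may therefore assume that all the
$k_i$ are positive.

Suppose that $f$ has been extended to a bounded invariant analytic section $h$
on $\cW_{i-1}$, fixed by every $T_j$. Propositions \ref{exist} and
\ref{analytic}, with $\cW=\cW_i$ and $\cV=\cW_{i-1}$, extend $h$ to a bounded
analytic section $s=\lim T_i^nh_\eps$ on $\cW_i$. This formula shows that $s$ is
invariant. For each $j$, the section $T_js$ is bounded, extends $h$, and is
fixed by $T_i$, since the operators commute. So $T_js=s$ by uniqueness.

After $g$ steps, $f$ extends to an element of $H^0(\cX,\omega^\kappa)$. It is
classical by Theorem \ref{alg} below. \qed

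\begin{rema}\label{units}
Invariance under units can be dropped. The group
$\Delta=\prod_{\mathfrak{c}}O_F^{\times,+}$ acts on sections by rescaling the
polarization on each $X_{\mathfrak{c}}$. From the definitions,
\[
T_i\langle u\rangle=\langle\tau_iu\rangle T_i,\qquad
T_iT_j=\langle u_{ij}\rangle T_jT_i,
\]
where $\tau_i$ permutes the factors of $\Delta$ and $u_{ij}\in\Delta$. Applied
to $f$, these relations show that the stabilizer $\Delta_f$ of $f|_{\cW_0}$ is
preserved by the $\tau_i$ and contains the $u_{ij}$. So the $T_i$ preserve the
$\Delta_f$-invariant sections and commute on them. The proof then applies with
``invariant'' read as ``$\Delta_f$-invariant''.
\end{rema}

\section{Compactification and the Koecher principle}\label{koecher}

\subsection{The minimal compactification}

Let $M$ be the moduli scheme over $O_K$ defined like $X$, but with level
$\mu_\ell$ and without $H$. Let $\mathcal{M}$ be the generic fibre of its
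$p$-adic completion. The map $X_K\to M_K$ is finite étale, and $\cX$ is the
inverse image of $\mathcal{M}$. We use two facts.
\begin{itemize}
\item The scheme $M$ is flat over $O_K$, with normal fibres of pure dimension
$d$ \cite[\S2]{DP}.
\item It is open in a projective $O_K$-scheme $M^*$, and $M^*\setminus M$ is
finite over $O_K$ (\cite{Ch}, \cite[\S8]{Di}).
\end{itemize}

\subsection{The Koecher principle}

The following statement is well known. We reduce it to Hartogs' theorem on
projective space.

\begin{theo}\label{alg}
Every $s\in H^0(\cX,\omega^\kappa)$ comes from $H^0(X_K,\omega^\kappa)$.
\end{theo}

\begin{proof}
In a projective embedding of $M^*$, choose $d+1$ homogeneous polynomials of the
same degree with no common zero on the special fibre. Their lifts to $O_K$
define a finite map $\nu:M^*\to\mathbb{P}^d_{O_K}$. Let $P$ be the complement of
$\nu(M^*\setminus M)$, and $\cP$ the generic fibre of its completion. The
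inverse image $X'\subset X_K$ of $P_K$ has finite complement. The map
$\rho:X'\to P_K$ is finite, and it is flat because both sides are smooth of
dimension $d$. So $\cE=\rho_*\omega^\kappa$ is a vector bundle. Note that
$\cX'=\rho^{-1}(\cP)$ is contained in $\cX$.

Let $R=K$ or $O_K/p^n$. The scheme $\mathbb{P}^d_R$ is Cohen--Macaulay of
dimension $d\geq2$, and $P_R$ omits only finitely many closed points. Hence
$H^0(P_R,\cO(a))$ consists of the homogeneous polynomials of degree $a$ over
$R$. Passing to the limit and inverting $p$ gives
$H^0(\cP,\cO(a))=H^0(P_K,\cO(a))$. Dualizing a presentation of $\cE^\vee$ gives
an exact sequence
\[
0\to\cE\to\cO(a)^{r}\to\cO(a')^{r'}
\]
on $P_K$, and therefore $H^0(\cP,\cE)=H^0(P_K,\cE)$. Thus $s|_{\cX'}$ comes from
an algebraic section $s'$ on $X'$. It extends to $X_K$, which is smooth of
dimension at least $2$.

By the identity principle, $s=s'$ on $\cX$ provided every connected component of
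$\cX$ meets $\cX'$. The image of a component in $\mathcal{M}$ is open and
closed. Since $M$ has reduced special fibre, idempotents on $\mathcal{M}$ come
from the formal completion of $M$. The image is therefore the tube of a nonempty
open and closed subset of the special fibre. That subset has dimension $d$, so
it meets $\nu^{-1}(P)$, whose complement in the special fibre is finite.
\end{proof}

\end{document}
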